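\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title{Locally finite subgroups of stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
We prove that, up to bounded index, the locally finite subgroups of an arbitrary stable group lie in uniformly definable subgroups which, modulo their solvable radicals, are products of Chevalley groups over definable fields. A definably simple stable group with a definably dense locally finite or pseudofinite subgroup is itself a Chevalley group.
\end{abstract}

\maketitle

\section{Introduction}

A group, possibly with additional structure, is \emph{stable} if no formula has the order property in it. Stable groups have finite centralizer dimension, so the abstract structure of their locally finite subgroups is known from the theorem of Borovik and Karhum\"aki \cite{BK}. We show that the large simple factors of these subgroups always come from fields and algebraic groups definable in the ambient group.

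``Definable'' will mean definable with parameters in $G^{\rm eq}$. A \emph{Chevalley group} over an infinite field $K$ is the simple group $\bG(K)^+$ generated by the root subgroups of a split adjoint simple algebraic group $\bG$.

\begin{theorem}\label{th:envelope}
Let $G$ be a stable group. There are an integer $b$ and a uniformly definable family $\mathcal D$ of subgroups of $G$ such that every $D\in\mathcal D$ has a definable normal series
\[
1\unlhd S\unlhd D,
\]
and the following hold.
\begin{itemize}
\item[{\rm (a)}] $S$ is solvable of derived length at most $b$.
\item[{\rm (b)}] $D/S$ is definably isomorphic to a product $\bG_1(K_1)^+\times\dots\times\bG_m(K_m)^+$ of Chevalley groups of rank at most $b$, where $0\le m\le b$.
\item[{\rm (c)}] Each $K_j$ is an infinite field definable in $G$.
\item[{\rm (d)}] Every finite or locally finite subgroup of $G$ has a normal subgroup of index at most $b$ which is contained in a member of $\mathcal D$.
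\end{itemize}
\end{theorem}

This is a counterpart, for all stable groups, of the theorem of Larsen and Pink on finite linear groups \cite{LP}. Finite centralizer dimension alone does not suffice, as the free product of all the groups ${\rm PSL}_2(p)$ shows.

A subgroup of $G$ is \emph{dense} if it lies in no proper definable subgroup. We call $G$ \emph{definably simple} if it is non-abelian and has no proper non-trivial definable normal subgroup.

\begin{theorem}\label{th:algebraic}
Let $G$ be an infinite definably simple stable group with a dense subgroup $H$ which is locally finite or pseudofinite. Then $G$ is definably isomorphic to a Chevalley group over a definable field $K$. If $H$ is locally finite, then ${\rm char}\,K>0$. If ${\rm char}\,K>0$, or if $G$ is superstable, then $K$ is algebraically closed.
\end{theorem}

Thus Cherlin's algebraicity conjecture holds in the presence of such a subgroup, in its original form for $\omega$-stable groups of any rank. We do not prove that such a subgroup exists, so the conjecture itself remains open. Nor do we decide whether $K$ must be algebraically closed when it has characteristic $0$ and $G$ is merely stable.

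The closest earlier results are those of Thomas \cite{Thomas}, who treats simple groups that are themselves locally finite, and of Karhum\"aki \cite{K19}, who treats definably simple stable groups with a finitary group of automorphisms. For groups of finite Morley rank, U\u{g}urlu \cite{U} described the dense pseudofinite subgroups and proposed to identify the ambient group from them; see \cite{KU,K24} for further steps in that programme. Our argument needs no rank function. It depends on the Classification of Finite Simple Groups.

\section{Proof of Theorem \ref{th:envelope}}

Most of the work concerns a single ultraproduct $L$ of finite simple groups, embedded in $G$ in an arbitrary way. We find a definable function on $G$ which restricts to a rational function on $L$, and deduce that the natural representation of $L$ extends to a definable subgroup of $G$. We then determine the kernel and the image. Uniformity comes last, by compactness.

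Until Section \ref{sec:end}, $G$ is a group definable in a sufficiently saturated model of a stable theory, and \emph{small} means smaller than the degree of saturation.

\subsection{Chain conditions and hulls}

\begin{fact}[Baldwin and Saxl \cite{BS}]\label{f:BS}
For every uniformly definable family of subgroups of a stable group there is an integer $n$ such that any intersection of members is an intersection of at most $n$ of them, and any chain of such intersections has length at most $n$.
\end{fact}

Consequently, centralizers of arbitrary subsets are uniformly definable, and any intersection of conjugates of a definable subgroup is definable. An abelian subgroup $A$ lies in the definable abelian subgroup $C(C(A))$. Every solvable subgroup lies in a definable solvable subgroup \cite[Theorem 3.17]{Poizat}. We shall also use the following consequence.
\begin{itemize}
\item[($*$)] Given a uniformly definable family of subgroups and a set $H$, there is a finite $A\subseteq H$ such that every member which contains $A$ contains $H$.
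\end{itemize}
Indeed, choose $A$ so that the intersection of the members containing it is maximal. These statements hold in every model.

The \emph{hull} $\ov H$ of a small subgroup $H$ is the intersection of all definable subgroups containing $H$. By Fact \ref{f:BS}, it is the intersection of a small filtered family of them. By compactness, every definable set containing $\ov H$ contains a definable subgroup containing $H$. For the same reason, a definable homomorphism defined on $H$ maps $\ov H$ onto the hull of the image of $H$.

\subsection{A substitute for Zariski density}

The hull is defined in terms of subgroups, but we shall need information about definable sets containing $H$. The next lemma is a form of Wagner's theorem on generic types of arbitrary subgroups of stable groups \cite{Wagner}.

\begin{lemma}\label{l:density}
Let $H$ be a small subgroup of a definable group $\Gamma$, and let $Y\subseteq\Gamma$ be a definable set containing $H$. For every finite $A\subseteq\ov H$ there is $h\in H$ with $Ah\subseteq Y$.
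\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the Stone space of the Boolean algebra generated by the left translates of $Y$. By stability this space has finite Cantor--Bendixson rank, and $\{g: gY\in p\}$ is definable for each of its points $p$; see \cite[Chapter 1]{Pillay}.

Let $C$ be the closure of the set of points realized in $H$. Then $Y\in p$ for all $p\in C$. The points of $C$ of largest rank form a finite non-empty $H$-invariant set $C_0$. Its stabilizer in $\Gamma$ is definable, and therefore contains $\ov H$.

Fix $p\in C_0$. For $a\in A$ we have $ap\in C_0$, whence $a^{-1}Y\in p$. So $\bigcap_{a\in A}a^{-1}Y$ belongs to $p$. As $p\in C$, this set meets $H$.
\end{proof}

\subsection{Ultraproducts of groups of Lie type}\label{sec:lie}

Through Section \ref{sec:image}, $L$ is a small subgroup of $G$ isomorphic to an infinite ultraproduct of finite simple groups of one Lie type, possibly twisted. Such a group is simple \cite{Point}.

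Let $\bG$ be the split adjoint group of the underlying untwisted type, with the usual subgroups $\bT$, $\bU$, $\bU^-$ and root subgroups $\bU_\alpha=\{x_\alpha(t)\}$. Its big cell $\Omega\cong\bU^-\times\bT\times\bU$ is a principal open subscheme, say $\{\delta\neq0\}$. We also regard $L$ as a subgroup of $\bG(E)$, where $E$ is the ultraproduct of the fields of matrix entries. This field is pseudofinite, and in particular perfect. Write $T$, $U$, $U^-$ for the intersections of $L$ with $\bT$, $\bU$, $\bU^-$.

We use the following standard properties; see \cite[Chapters 13 and 14]{Carter}, \cite[Chapter 2]{GLS} and, for density, \cite[Section 3]{LP}.
\begin{itemize}
\item[(L1)] $L$ is Zariski dense in $\bG$, and $L\cap\Omega=U^-TU$. In particular, this set generates $L$. Some $w\in N_L(T)$ conjugates $U$ to $U^-$.

\item[(L2)] There is a central series $\bU=\bU_1>\dots>\bU_{s+1}=1$ whose terms are products of root subgroups, such that the roots of each factor form one orbit of the twisting symmetry. Put $U_i=L\cap\bU_i$. For a root $\alpha$ of the $i$th factor, the $\alpha$-coordinate maps $U_i/U_{i+1}$ isomorphically onto $cF$, where $c\in E^\times$ and $F$ is a pseudofinite subfield with $[E:F]\le3$. Moreover, $\alpha(T)$ is a subgroup of finite index in $F^\times$.

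\item[(L3)] The last factor contains the highest root $\gamma$. For Suzuki and Ree groups in characteristic $p$,
\[
U_s=\{x_{\gamma'}(t)\,x_\gamma(t^\theta):t\in E\},
\]
where $\gamma'$ is the highest short root and $\theta$ is an automorphism of $E$ with square $t\mapsto t^p$. In all other cases, $U_s=x_\gamma(cF)$.
\end{itemize}
The series in (L2) refines the filtration by height or, for Suzuki and Ree groups, the upper central series. Properties (L2) and (L3) are inherited from the finite groups, where the index of $\alpha(T)$ is bounded in terms of the type. The Weil bound gives $F=\alpha(T)-\alpha(T)$. In particular, $T$ acts irreducibly on $U_i/U_{i+1}$.

If $O$ is a non-empty Zariski open subset of $\bG(E)$, the sets $a^{-1}O$, $a\in L$, cover $L$. Finitely many of them suffice, so we have:
\begin{itemize}
\item[(L4)] There is a finite $A\subseteq L$ such that $Ah$ meets $O$ for every $h\in L$.
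\end{itemize}

\subsection{Definable rings}

Our coordinates will take values in rings. Their construction combines the idea of Zilber's field theorem with that of putting a ring structure on the closure of a root subgroup, familiar from the theory of abstract homomorphisms \cite{Rapinchuk}.

\begin{fact}[Cherlin and Reineke \cite{CR}]\label{f:rings}
A stable commutative ring with identity is a finite product of local rings with nilpotent maximal ideals.
\end{fact}

\begin{lemma}\label{l:ring}
Let $A$ and $\Theta$ be small abelian subgroups of a definable group, with $\Theta$ normalizing $A$. Write $A$ additively, and suppose that $A=\Theta a-\Theta a$ for some $a\in A$. Then there are a definable $\Theta$-invariant group $A'$ with $A\le A'\le C(C(A))$, and a definable commutative ring $R$ of endomorphisms of $A'$ containing the image of $\Theta$, such that $r\mapsto ra$ is a bijection from $R$ to $A'$.
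\end{lemma}

\begin{proof}
Put $\wh A=C(C(A))$ and $\wh\Theta=C(C(\Theta))\cap N(\wh A)$. Let $\Lambda$ be the commutative subring of ${\rm End}\,\wh A$ generated by $\wh\Theta$, and let $\mathcal E\subseteq\Lambda$ be the definable family of endomorphisms $t_1-t_2+t_3-t_4$ with $t_j\in\wh\Theta$.

Lemma \ref{l:density}, applied to $Y=\wh\Theta a-\wh\Theta a$, gives $\ov A\subseteq Y+A\subseteq\mathcal Ea$. Hence there is a definable subgroup $A_1$ with $A\le A_1\subseteq\mathcal Ea$. Intersecting its conjugates, we make it $\Theta$-invariant.

Let $R$ be the ring of restrictions to $A_1$ of those $\lambda\in\Lambda$ which satisfy $\lambda A_1\subseteq A_1$. An element of $\Lambda$ which kills $a$ kills $\Lambda a\supseteq A_1$, so $r\mapsto ra$ is injective. Since $ra\in\mathcal Ea$, it also follows that each $r\in R$ is the restriction of a member of $\mathcal E$. Thus $R$ is definable. Take $A'=Ra$.
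\end{proof}

Call a definable commutative ring \emph{admissible} if it contains $E$ as a subring and, in positive characteristic, is reduced. For an admissible ring $R$, an \emph{extension over $R$} is a definable homomorphism to $\bG(R)$, defined on a definable subgroup of $G$ containing $L$, which restricts to the inclusion $L\le\bG(E)\le\bG(R)$.

\subsection{Extending the natural representation}

The central observation is that one definable coordinate is enough to produce an extension.

\begin{lemma}\label{l:extension}
Let $R$ be admissible and let $\alpha$ be a root. Define a regular function $f$ on $\Omega$ by $f(vtu)=\alpha(t)$. If some definable partial function $\varphi$ from $G$ to $R$ agrees with $f$ on $L\cap\Omega$, then there is an extension over $R$.
\end{lemma}

\begin{proof}
Let $\Delta=\{(g,g):g\in L\}\le G\times\bG(R)$ and
\[
Z=\{z\in\bG(R):(1,z)\in\ov\Delta\}.
\]
The group $Z$ is normalized by $L$. It suffices to show that $Z=1$. Then some definable subgroup containing $\Delta$ meets $1\times\bG(R)$ trivially, and is the graph of an extension.

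Fix $z\in Z$. We claim that left translation by $z$ fixes $f$. More precisely, writing $f=P/\delta^e$ with $P\in E[\bG]$, we claim that
\[
Q(y)=P(zy)\delta(y)^e-P(y)\delta(zy)^e
\]
is zero in $R[\bG]$. Suppose not, and put
\[
O=\{y\in\Omega(E): zy\in\Omega(R),\ Q(y)\ne0\}.
\]
The condition $zy\in\Omega(R)$ says that $\delta(zy)$ is non-zero in each of the finitely many residue fields of $R$. Expanding in $E$-bases of these fields and of $R$, we see that $O$ is a finite intersection of non-empty Zariski open subsets of $\bG(E)$. So $O$ is open and non-empty. Choose $A$ as in (L4).

The definable set
\[
Y=\{(g,y): y\notin\Omega(R)\ \text{ or }\ \varphi(g)=f(y)\}
\]
contains $\Delta$, and $(a,za)\in\ov\Delta$ for $a\in A$. By Lemma \ref{l:density}, there is $h\in L$ with $(ah,zah)\in Y$ for all $a\in A$. Take $a$ such that $y=ah$ lies in $O$. Then $f(zy)=\varphi(y)=f(y)$, although $Q(y)\ne0$. This proves the claim.

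Let $K$ be the algebraic closure of a residue field of $R$. The image of $Z$ in $\bG(K)$ lies in the stabilizer of the non-constant rational function $f$, which is a proper closed subgroup. The Zariski closure of this image is normalized by $L$, hence by the simple group $\bG(K)$. So the image is trivial. Therefore $Z\equiv1$ modulo the nilradical $J$ of $R$. In positive characteristic $J=0$ and we are done.

In characteristic $0$, suppose that $Z\ne1$. As $J$ is nilpotent, there is a largest $n\ge1$ with $Z\equiv1$ modulo $J^n$. Then $Z$ has a non-zero image in
\[
\ker\bigl(\bG(R/J^{n+1})\to\bG(R/J^n)\bigr)=\mathfrak g\otimes_E J^n/J^{n+1},
\]
where $\mathfrak g$ is the Lie algebra of $\bG$ over $E$. Fix a basis $(e_j)$ of $J^n/J^{n+1}$ and write the image of $z\in Z$ as $\sum X_j\otimes e_j$. Modulo $J^{n+1}$, the claim says that each $X_j$, viewed as a right invariant vector field, kills $f$. The $X_j$ obtained from all $z\in Z$ span a non-zero $L$-invariant subspace, which is all of $\mathfrak g$ by density. So $f$ is constant, a contradiction.
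\end{proof}

\subsection{Factors of the unipotent subgroup}

Each factor in (L2) supplies a coordinate, and the resulting extension detects that factor.

\begin{lemma}\label{l:factor}
Let $M$ be a definable subgroup of $G$, normalized by $TU$, with $U_i\cap M=U_{i+1}$. Then there is an extension $\rho$ such that $\ov{U_i}\cap\ker\rho\le M$.
\end{lemma}

\begin{proof}
Take $\alpha$, $c$ and $F$ as in (L2). Let $A$ be the image of $U_i$ in $N(M)/M$, and let $a\in A$ be the element with coordinate $c$. Lemma \ref{l:ring}, applied to the image of $T$, gives a ring $R_0$ and a group $A'=R_0a$. The subring generated by $T$ is a copy of $F$, in which $t\in T$ corresponds to $\alpha(t)$.

In characteristic $p>0$, replace $R_0$ by its subring of $p^n$th powers for large $n$, and shrink $A'$ accordingly. The new ring is reduced by Fact \ref{f:rings}, and still contains the perfect field $F$. Thus in all cases $R=R_0\otimes_FE$ is admissible.

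Let $B$ be the definable group of elements of $N(M)$ which normalize $A'$ and act on it as units of $R_0$. This action is a definable homomorphism $\chi:B\to R_0^\times$. The group $U$ centralizes $A$, and hence also $A'\le C(C(A))$. So $TU\le B$ and $\chi(tu)=\alpha(t)$.

We next construct a definable subgroup $V\ge U^-$ such that $\chi$ is trivial on $V\cap B$. Put $U_j^-=U_j^w$. The image of $\mathbb Z[T]$ in ${\rm End}(U^-_j/U^-_{j+1})$ is a field, and $T$ acts non-trivially. Hence some element $\omega_j$ of the augmentation ideal acts on this factor as the identity.

Start with $V_{s+1}=1$. Suppose that $V_{j+1}\ge U_{j+1}^-$ is definable and normalized by $TU^-$. In $N(V_{j+1})/V_{j+1}$, the double centralizer of the image of $U_j^-$ is a definable abelian group, normalized by $T$ and centralized by $U^-$. Let $V_j/V_{j+1}$ be its subgroup of elements fixed by $\omega_j$. Then $V_j$ is definable, contains $U_j^-$, and is normalized by $TU^-$.

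Write $\omega_j=\sum n_lt_l$, where $\sum n_l=0$. For $y\in V_j\cap B$, the element $y'=\prod t_ly^{n_l}t_l^{-1}$ satisfies
\[
\chi(y')=1\qquad\text{and}\qquad y^{-1}y'\in V_{j+1}\cap B.
\]
By descending induction, $\chi$ is trivial on every $V_j\cap B$. Put $V=V_1$.

The formula $\varphi(vg)=\chi(g)$, for $v\in V$ and $g\in B$, now gives a well-defined definable function on $VB$. It takes the value $\alpha(t)$ at $vtu\in U^-TU$. Lemma \ref{l:extension} yields an extension $\rho$ over $R$.

Finally, consider the definable group of those $u\in N(M)$ for which $uM\in A'$ and $\rho(u)\in\bU_i(R)$. It has two definable homomorphisms to the additive group of $R$. The first sends $u$ to the element $r$ with $uM=ra$. The second sends $u$ to $c^{-1}$ times the $\alpha$-coordinate of $\rho(u)$. They agree on $U_i$, hence on $\ov{U_i}$. So if $u\in\ov{U_i}$ and $\rho(u)=1$, then $u\in M$.
\end{proof}

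\subsection{Control of the kernel}

\begin{lemma}\label{l:kernel}
There is an extension $\rho$ such that $\ov L\cap\ker\rho$ is central in $\ov L$.
\end{lemma}

\begin{proof}
We first find extensions injective on $\ov{U_i}$, by descending induction on $i$. For $i=s$, use Lemma \ref{l:factor} with $M=1$. Suppose that $\rho'$ is injective on $\ov{U_{i+1}}$. By compactness it is injective on a definable subgroup $M\ge U_{i+1}$, which we may take to be normalized by $TU$. If $U_i\le M$, then $\rho'$ is injective on $\ov{U_i}$. Otherwise $U_i\cap M=U_{i+1}$ by irreducibility. Pairing $\rho'$ with the extension from Lemma \ref{l:factor}, we obtain an extension over the product of the two rings which is injective on $\ov{U_i}$.

So let $\rho$ be an extension, over $R$ say, which is injective on $\ov U$. Conjugation by $w$ shows that it is also injective on $\ov{U^-}$. In its domain choose definable subgroups $\wh U\ge U$, $\wh U^-\ge U^-$ and $\wh T\ge T$, mapping into $\bU(R)$, $\bU^-(R)$ and $\bT(R)$ respectively. We can arrange that $\rho$ is injective on the first two, and that $\wh T$ is abelian and normalizes them.

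For $z\in\wh T\cap\ker\rho$ we have $[z,\wh U]\le\wh U\cap\ker\rho=1$, and likewise $[z,\wh U^-]=1$. Hence $z$ centralizes $L$.

Now let $x\in\ov L\cap\ker\rho$. The definable set
\[
Y=\{g\in{\rm dom}\,\rho:\rho(g)\notin\Omega(R)\}\ \cup\ \wh U^-\wh T\,\wh U
\]
contains $L$. Take $A$ as in (L4) for $O=\Omega(E)$, and apply Lemma \ref{l:density} to $xA$. We obtain $g=vtu\in U^-TU$ with $xg\in Y$. As $\rho(xg)=\rho(g)\in\Omega(R)$, we can write $xg=v't'u'$ with factors in $\wh U^-$, $\wh T$ and $\wh U$. Uniqueness of factorization in $\Omega(R)$ gives $v'=v$, $u'=u$ and $z=t't^{-1}\in\wh T\cap\ker\rho$. Thus $x=vzv^{-1}=z$ centralizes $L$, and therefore $\ov L$.
\end{proof}

\subsection{Control of the image}\label{sec:image}

At this stage the twisting disappears. The reason is the following result.

\begin{fact}[Duret \cite{Duret}; see also {\cite[Section 7]{Hempel}}]\label{f:Duret}
A field has the independence property if it has a relatively algebraically closed subfield which is pseudo-algebraically closed but not separably closed.
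\end{fact}

Algebraic extensions of a pseudofinite field $F$ are perfect and pseudo-algebraically closed. So every stable field containing $F$ contains an algebraic closure of $F$.

\begin{lemma}\label{l:image}
Let $K$ be a definable field containing $E$, and let $k$ be the intersection of its definable subfields containing $E$. Then the hull of $L$ in $\bG(K)$ is $\bG(k)^+$.
\end{lemma}

\begin{proof}
In this proof hulls of subgroups of $L$ are taken in $\bG(K)$.

We begin with a remark. Let $P$ be a small subfield of a definable commutative ring, and let $A$ be a definable additive subgroup containing $P$. Put $A_1=\bigcap_{\lambda\in P^\times}\lambda A$. Then $\{x:xA_1\subseteq A_1\}$ is a definable subring lying between $P$ and $A$. So the additive hull of $P$ is the intersection of the definable subrings containing $P$.

Definable subrings of $K$ are fields by Fact \ref{f:rings}. By the remark and Fact \ref{f:Duret}, the additive hulls of $E$ and of the field $F$ in (L3) both equal $k$, and $k$ contains an algebraic closure $k_0$ of $E$.

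For a definable subfield $K'\supseteq E$, the group $\bG(K')^+$ is a product of boundedly many root subgroups, so it is definable. It contains $\bG(k_0)\ge L$. By compactness,
\begin{equation}\label{eq:intersection}
\bG(k)^+=\bigcap_{K'}\bG(K')^+,
\end{equation}
and hence $\ov L\le\bG(k)^+$.

For the converse we first show that $\bU_\gamma(k)\le\ov L$. This is immediate from (L3), except for Suzuki and Ree groups. In those cases let $P=\{(t,t^\theta):t\in E\}\subseteq K^2$. Its additive hull $\ov P$ is a subring of $k^2$ projecting onto both factors. So $\ov P\cap(0\times k)$ is either $0\times k$, which is what we want, or zero.

If it is zero, $\ov P$ is the graph of a ring endomorphism $\ov\theta$ of $k$. By compactness, $\ov\theta$ is the restriction of a definable additive map. The additive identity $\ov\theta{}^{\,2}(t)=t^p$ therefore passes from $E$ to $k$. This is impossible, since $k$ contains $\mathbb F_{p^2}$, on which the square of every field endomorphism is the identity.

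The $L$-conjugates of $\bU_\gamma(k_0)$ generate a closed subgroup of $\bG(k_0)$, which is normal by density. Thus $\bG(k_0)\le\ov L$. It follows that $\ov L$ contains $\bU_\beta(k)$, and then $\beta^\vee(k^\times)$, for all long roots $\beta$. For a short root $\alpha$, choose a long root $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$. Conjugating $x_\alpha(1)$ by $\beta^\vee(k^\times)$ gives $\bU_\alpha(k)\le\ov L$.
\end{proof}

We can now state what has been achieved for a single group $L$.

\begin{proposition}\label{p:simple}
There are a definable subgroup $D$ with $L\le D\le C_G(C_G(L))$, definable fields $K_1,\dots,K_m$ containing $E$, and a definable surjective homomorphism
\[
D\longrightarrow\bG(K_1)^+\times\dots\times\bG(K_m)^+
\]
with solvable kernel, which restricts to the diagonal embedding of $L$.
\end{proposition}

\begin{proof}
Take the extension from Lemma \ref{l:kernel}, and compose it with the map $\bG(R)\to\prod\bG(K_j)$, where the $K_j$ are the residue fields of $R$. The kernel of this map is nilpotent, by Fact \ref{f:rings}. So the composite $\rho$ has solvable kernel on $\ov L$.

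By Lemma \ref{l:image}, $\rho(\ov L)$ is a subdirect product of finitely many non-abelian simple groups $\bG(k_j)^+$. It therefore projects isomorphically onto the product of some of them. After discarding the other factors, we have $\rho(\ov L)=\prod\bG(k_j)^+$.

By compactness, $\rho$ has solvable kernel on some definable subgroup $D_1$ with $L\le D_1\le C_G(C_G(L))$. By \eqref{eq:intersection} and compactness, $\rho(D_1)$ contains $\prod\bG(K_j')^+$ for some definable subfields $K_j'$ of $K_j$ containing $E$. Let $D$ be the preimage of this product in $D_1$, and rename $K_j'$ as $K_j$.
\end{proof}

\subsection{The solvable radical and the socle}

The reduction to simple groups rests on the known results about centralizer dimension.

\begin{fact}\label{f:finite}
Let $X$ be a finite group of centralizer dimension at most $c$.
\begin{itemize}
\item[{\rm (i)}] {\rm (Khukhro \cite{Khukhro}; Borovik and Karhum\"aki \cite[Lemma 1]{BK})} Solvable sections of $X$ have derived length bounded in terms of $c$.
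\item[{\rm (ii)}] {\rm (Buturlakin and Vasil'ev \cite{BV})} $X$ has at most $5c$ non-abelian composition factors.
\end{itemize}
\end{fact}

By (i) and the classification, each of these factors has bounded order or is of Lie type of bounded rank. We write ${\rm Rad}\,X$ for the solvable radical of $X$.

\begin{lemma}\label{l:socle}
Let $H$ be a subgroup of any stable group, and suppose that $H$ is isomorphic to an ultraproduct of finite groups $H_n$. There is a definable solvable subgroup $S$, normalized by $H$, such that $H\cap S$ is the ultraproduct of the groups ${\rm Rad}\,H_n$. The ultraproduct of the socles of the groups $H_n/{\rm Rad}\,H_n$ has the form
\[
L_0\times L_1\times\dots\times L_l,
\]
where $L_0$ is finite and $L_1,\dots,L_l$ are ultraproducts of the kind described in Section~\ref{sec:lie}. Its centralizer in $H/(H\cap S)$ is trivial.
\end{lemma}

\begin{proof}
The group $H$ has finite centralizer dimension. By {\L}o\'s's theorem the same bound holds for almost all $H_n$. The assertions about the socle follow from Fact \ref{f:finite}, as does the solvability of the ultraproduct $S_0$ of the radicals.

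Take a definable solvable subgroup containing $S_0$, and let $S$ be the intersection of its $H$-conjugates. Then $(H\cap S)/S_0$ is a solvable normal subgroup of $H/S_0$. It meets $L_0\times\dots\times L_l$ trivially, so it centralizes this product and is trivial.
\end{proof}

\subsection{Field automorphisms}

Centralizer dimension does not bound the index of the socle: consider ${\rm P\Gamma L}_2(2^r)$ for primes $r$. Stability does.

\begin{lemma}\label{l:field}
Fix a Lie type and a uniformly definable family of sections $Q$ of $G$. Suppose that $X\le Q$ is a finite simple group of this type, and that $\tau\in N_Q(X)$ induces a field automorphism of $X$. Then the order of that automorphism is bounded independently of $Q$, $X$ and $\tau$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:lie} for the finite group $X$, which we may assume to be large. The abelian group $T$ contains a cyclic subgroup isomorphic to a subgroup of bounded index in $E^\times$, and field automorphisms act on both by the same power maps. So a chain of subgroups in the group of automorphisms induced by $\langle\tau\rangle$ gives a chain of centralizers, with boundedly many repetitions. The order therefore has boundedly many prime factors, counted with multiplicity. It remains to bound it when it is a prime $r>3$.

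Let $A=U_s$. By Hilbert's Theorem 90 we can identify $A$ with $F$ so that $T$ acts by scalars and $\tau$ acts as a field automorphism of order $r$, with fixed field $F_0$ say. Put
\[
\wh A=C_Q(C_Q(A)),\qquad W=(\tau-1)\wh A.
\]
Since $\tau^r$ centralizes $A$, it centralizes $\wh A$. So $1+\tau+\dots+\tau^{r-1}$ kills $W$. It follows that $W\cap A$ is exactly the kernel of the trace $F\to F_0$.

Choose $t_1,\dots,t_r\in T$ acting by scalars which form a basis of $F$ over $F_0$. The conjugates $W^{t_1},\dots,W^{t_r}$ meet $A$ in $r$ independent hyperplanes. Their intersection is therefore not the intersection of fewer of them. All these subgroups belong to one uniformly definable family, so Fact \ref{f:BS} bounds $r$.
\end{proof}

\subsection{End of proof}\label{sec:end}

Now let $G$ be the group of Theorem \ref{th:envelope}, which need not be saturated. Call a definable subgroup of an elementary extension \emph{good} if it maps definably, with solvable kernel, onto a finite product of Chevalley groups over infinite definable fields. The empty product is allowed.

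Once the defining formulas, the types and a bound on the derived length are fixed, goodness is a first order condition on the parameters. This includes the requirement that the fields be infinite: the finite members of a uniformly definable family of fields have bounded order, since pseudofinite fields are unstable. Call a finite union of the resulting families a \emph{good family}. Good families are defined without parameters, and satisfy (a)--(c) for all large $b$.

Suppose that no pair $n=(\mathcal D,b)$, with $\mathcal D$ a good family, satisfies (d) for finite subgroups. Choose a finite counterexample $H_n\le G$ for each pair. The pairs form a directed set. Take an ultrafilter containing all its tails, and let $H$ be the ultraproduct of the $H_n$, inside the corresponding ultrapower $G^*$.

Apply Lemma \ref{l:socle} in $G^*$. The subgroup $S$ is an ultraproduct of uniformly definable subgroups $S_n$ of $G$, and $H_n/{\rm Rad}\,H_n$ embeds in $N_G(S_n)/S_n$ for almost all $n$. In bounded Lie rank, the field automorphisms have bounded index in the outer automorphism group. Hence Lemma \ref{l:field} bounds the index of the socle in $H_n/{\rm Rad}\,H_n$. Consequently the preimage $H^\circ$ of $L_1\times\dots\times L_l$ in $H$ is an ultraproduct of normal subgroups $H_n^\circ\unlhd H_n$ of index at most some $b_0$.

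Pass to a sufficiently saturated extension of $G^*$. Apply Proposition \ref{p:simple} to each $L_i$, $i\ge1$, inside $N(S)/S$. The resulting groups $D_i\le C(C(L_i))$ commute with each other, because the $L_i$ do. The product of their solvable kernels is a solvable normal subgroup of $D_1\cdots D_l$. The quotient is an image of a product of Chevalley groups, and so is definably isomorphic to a subproduct. Thus the preimage of $D_1\cdots D_l$ in $N(S)$ is a good subgroup containing $H^\circ$.

This subgroup belongs to a good family $\mathcal D_0$. By ($*$) and elementarity, some member of $\mathcal D_0$ defined in $G^*$ contains $H^\circ$. By {\L}o\'s's theorem, almost every $H_n^\circ$ lies in a member of $\mathcal D_0$ defined in $G$. This contradicts the choice of $H_n$ for $n\ge(\mathcal D_0,b_0)$.

So some pair $(\mathcal D,b)$ satisfies (d) for finite subgroups, and after increasing $b$ it satisfies (a)--(c) as well. Finally, let $H\le G$ be locally finite. For each finite $X\le H$ choose $X^\circ\unlhd X$ as in (d), and take an ultrafilter containing the tails of the directed set of finite subgroups of $H$. The elements lying in almost all $X^\circ$ form a normal subgroup $H^\circ$ of index at most $b$ in $H$. Every finite subset of $H^\circ$ lies in a member of $\mathcal D$. By ($*$), so does $H^\circ$. Theorem \ref{th:envelope} is proved.\hfill$\square$

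\section{Proof of Theorem \ref{th:algebraic} and some consequences}

\subsection{Proof of Theorem \ref{th:algebraic}}

Definable simplicity passes to elementary extensions. So does the density of $H$: by ($*$), a definable subgroup of an extension which contains $H$ contains another such subgroup that is defined over a finite subset of $H$.

If $H$ is locally finite, it embeds diagonally in an ultraproduct of its finite subgroups. If $H$ is pseudofinite, some ultrapower of $H$ is isomorphic to an ultraproduct of finite groups, by the Keisler--Shelah theorem. In both cases a sufficiently saturated extension $G'$ of $G$ has a small dense subgroup $H'$ isomorphic to an ultraproduct of finite groups. This subgroup is infinite, since finite subgroups are definable.

In a definably simple stable group, a non-trivial subgroup $A$ normalized by a dense subgroup $B$ is itself dense. Indeed, if a definable subgroup $D$ contains $A$, then $\bigcap_{g\in B}D^g$ is definable, non-trivial and normal. In particular, subgroups of finite index in a dense subgroup are dense. An abelian subgroup $A$ cannot be dense, because $C(C(A))$ is abelian. So a dense subgroup normalizes no non-trivial solvable subgroup.

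Apply Lemma \ref{l:socle} to $H'$. We have $S=1$ and, as $H'$ is infinite, $l\ge1$. The normalizer of $L_1$ has finite index in $H'$, so $L_1$ is dense. In Proposition \ref{p:simple} for $L_1$ we must therefore have $D=G'$. By definable simplicity the kernel is trivial and there is one factor. Thus $G'$ is definably isomorphic to $\bG(K')^+$ for a definable field $K'\supseteq E$.

Suppose that ${\rm char}\,K'=p>0$. The subfield $(K')^p$ contains $E$, so the definable subgroup $\bG((K')^p)^+$ contains $L_1$. By density, $K'$ is perfect. By elementarity, $G$ is definably isomorphic to $\bG(K)^+$ for a perfect definable field $K$ of characteristic $p$. This field is algebraically closed by the following theorem.

\begin{fact}[Conant, Freitag, Terry and Ye {\cite[Theorem 1.1]{CFTY}}]
Every infinite stable field of positive characteristic is separably closed.
\end{fact}

Suppose now that ${\rm char}\,K'=0$. Again elementarity gives a definable isomorphism $G\cong\bG(K)^+$. The field $K$ has characteristic $0$, since $\bG(K')$ has no infinite elementary abelian subgroup. If $H$ were locally finite, the Jordan--Schur theorem would give it an abelian subgroup of finite index, contrary to density. Lastly, infinite superstable fields are algebraically closed \cite{CS}.\hfill$\square$

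\subsection{Consequences}

The normal series of Borovik and Karhum\"aki passes from a dense locally finite subgroup to the whole group.

\begin{corollary}
A stable group $G$ with a dense locally finite subgroup $H$ has a definable normal series $1\unlhd S\unlhd D\unlhd G$ in which $S$ is solvable, $D/S$ is a finite product of Chevalley groups over infinite definable fields, and $G/D$ is finite.
\end{corollary}

\begin{proof}
By Theorem \ref{th:envelope}, a normal subgroup of finite index in $H$ lies in a good subgroup $D_1$. Put $D=\bigcap_{h\in H}D_1^h$. The subgroup $DH$ is a finite union of cosets of $D$, so it is definable and equals $G$. Being of finite index in $D_1$, the group $D$ maps onto the same product of infinite simple groups. The kernel is the solvable radical of $D$, which is normal in $G$.
\end{proof}

\begin{corollary}
If no infinite field of positive characteristic is definable in a stable group, then its locally finite subgroups have solvable subgroups of bounded index and bounded derived length.
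\end{corollary}

\begin{proof}
Apply the Jordan--Schur theorem in each factor $\bG_j(K_j)^+$ of Theorem \ref{th:envelope}.
\end{proof}

An automorphism $\sigma$ of $G$ is \emph{generic} if $(G,\sigma)$ is existentially closed among elementary extensions of $G$ with an automorphism, all definable relations of $G$ being regarded as atomic.

\begin{corollary}
Let $G$ be an infinite definably simple stable group with an automorphism $\sigma$.
\begin{itemize}
\item[{\rm (a)}] If $C_G(\sigma^n)$ is finite for all $n\ge1$ and the periodic points of $\sigma$ are dense, then $G$ is a Chevalley group over an algebraically closed field of positive characteristic.
\item[{\rm (b)}] If $\sigma$ is generic and $C_G(\sigma)$ is pseudofinite, then $G$ is a Chevalley group over a definable field.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) the periodic points form a locally finite subgroup. In (b) the subgroup $C_G(\sigma)$ is dense; compare \cite{U,KUK}. Indeed, $G$ is connected, so $\sigma$ preserves its unique generic type. Hence $\sigma$ extends to an automorphism of an elementary extension fixing a realization of that type. This realization lies outside every proper subgroup definable over $G$. Existential closedness then gives a fixed point in $G$ outside any given such subgroup. In both cases Theorem \ref{th:algebraic} applies.
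\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin and J. Saxl, Logical stability in group theory, J. Austral. Math. Soc. Ser. A 21 (1976), 267--276.

\bibitem{BK} A. Borovik and U. Karhum\"aki, Locally finite groups of finite centralizer dimension, J. Group Theory 22 (2019).

\bibitem{BV} A. A. Buturlakin and A. V. Vasil'ev, Locally finite groups with bounded centralizer chains, Algebra and Logic 52 (2013), 367--370.

\bibitem{Carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{CR} G. Cherlin and J. Reineke, Categoricity and stability of commutative rings, Ann. Math. Logic 9 (1976), 367--399.

\bibitem{CS} G. Cherlin and S. Shelah, Superstable fields and groups, Ann. Math. Logic 18 (1980), 227--270.

\bibitem{CFTY} G. Conant, J. Freitag, C. Terry and J. Ye, Progress on the stable fields conjecture, arXiv:2611.31356.

\bibitem{Duret} J.-L. Duret, Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance, in \emph{Model Theory of Algebra and Arithmetic}, Lecture Notes in Math. 834, Springer, 1980, 136--162.

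\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Hempel} N. Hempel, On $n$-dependent groups and fields, Math. Log. Q. 62 (2016), 215--224.

\bibitem{K19} U. Karhum\"aki, Definably simple stable groups with finitary groups of automorphisms, J. Symb. Log. 84 (2019); arXiv:1801.00576.

\bibitem{K24} U. Karhum\"aki, Fixed point subgroups of a supertight automorphism, arXiv:2401.14222.

\bibitem{KU} U. Karhum\"aki and P. U\u{g}urlu, Small groups of finite Morley rank with a supertight automorphism, arXiv:2012.09582.

\bibitem{Khukhro} E. I. Khukhro, On solubility of groups with bounded centralizer chains, Glasg. Math. J. 51 (2009), 49--54.

\bibitem{KUK} P. Kowalski and P. U\u{g}urlu Kowalski, On generic and supertight automorphisms, arXiv:2604.20415.

\bibitem{LP} M. J. Larsen and R. Pink, Finite subgroups of algebraic groups, J. Amer. Math. Soc. 24 (2011), 1105--1158.

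\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Point} F. Point, Ultraproducts and Chevalley groups, Arch. Math. Logic 38 (1999), 355--372.

\bibitem{Poizat} B. Poizat, \emph{Stable Groups}, Amer. Math. Soc., 2001.

\bibitem{Rapinchuk} I. A. Rapinchuk, Linear representations of Chevalley groups over commutative rings, Proc. Lond. Math. Soc. 102 (2011), 951--983.

\bibitem{Thomas} S. Thomas, \emph{Classification Theory of Simple Locally Finite Groups}, Ph.D. thesis, University of London, 1983.

\bibitem{U} P. U\u{g}urlu, Pseudofinite groups as fixed points in simple groups of finite Morley rank, J. Pure Appl. Algebra 217 (2013); arXiv:1201.6317.

\bibitem{Wagner} F. O. Wagner, Subgroups of stable groups, J. Symbolic Logic 55 (1990), 151--156.

\end{thebibliography}

\end{document}
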